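\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bZ}{\boldsymbol{Z}}
\allowdisplaybreaks[1]

\begin{document}

\title{Sharp bounds for character degree sums of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
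\maketitle

\begin{abstract}
Let $\bG$ be a connected reductive group of dimension $d$ and rank $r$, defined over a finite field $\FF_q$ of characteristic $p$, and let $\Sigma(G)$ be the sum of the degrees of the irreducible characters of $G=\bG(\FF_q)$. When $\bG$ is simple, of any isogeny type, we prove that $\Sigma(G)\le q^{(d+r)/2}\prod_{i=1}^r(1+q^{-i})$, with equality exactly when $\bG$ is a symplectic group and $q$ is odd. For every other simple $\bG$ we show that $\Sigma(G)$ lies between $|G|_{p'}$ and $(1+6q^{-2})|G|_{p'}$, whatever the rank. We extend the first bound to all connected reductive groups. In particular, we prove Vinroot's conjecture that $\Sigma(G)\le q^{(d-r)/2}(q+1)^r$, without its hypothesis that the center be connected.
\\
\\
2020 {\it Mathematics Subject Classification:} 20C33, 20G40
\end{abstract}

\section{Introduction}

For a finite group $G$, let $\Sigma(G)$ be the sum of the degrees of the irreducible complex characters of $G$. If all Frobenius-Schur indicators of $G$ equal $1$, possibly after twisting by an automorphism, then $\Sigma(G)$ can be found by counting involutions or twisted involutions. Such formulas hold for $\GL(n,\FF_q)$ \cite{Go83,Mac95}, for the unitary groups \cite{ThVi07}, and for the orthogonal groups of odd characteristic \cite{Go85,Vi10}. For $q$ odd, Gow \cite{Go85} and Vinroot \cite{Vi05} showed that $G=\Sp(2n,\FF_q)$ satisfies
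\begin{equation}\label{SpSum}
\Sigma(G)=q^{n^2+n}\prod_{i=1}^n(1+q^{-i})=|G|_{p'}\prod_{i=1}^n(1-q^{-i})^{-1},
\end{equation}
where $p$ is the characteristic of $\FF_q$ and $|G|_{p'}$ is the part of $|G|$ prime to $p$.

Now let $\bG$ be any connected reductive group defined over $\FF_q$, with dimension $d$, rank $r$ and Weyl group $W$, and let $G=\bG(\FF_q)$. A Gelfand-Graev character of $G$ is multiplicity-free of degree $|G|_{p'}$, so $\Sigma(G)\ge|G|_{p'}$. Upper bounds are needed in the large sieve, and for this purpose Kowalski \cite[Proposition 5.5]{Ko08} proved that $\Sigma(G)\le(q+1)^{(d+r)/2}(1+2r|W|/(q-1))$ if $\bG$ is split with connected center. Our starting point is the following improvement \cite[Theorem 6.1]{Vi10}.

\begin{theorem}[Vinroot]\label{ViThm}
If $q$ is odd and $\bG$ is a connected classical group with connected center, then $\Sigma(G)\le(q+1)^{(d+r)/2}$.
\end{theorem}

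Vinroot conjectured \cite[Conjecture 7.1]{Vi10} that the smaller bound $q^{(d-r)/2}(q+1)^r$ holds for all $q$ and all $\bG$ with connected center. Several families have been studied since then. Spiga and Zalesski \cite{SpZa14} proved that $\Sigma(G)\le|W|\,|G|_{p'}$ for classical groups. They obtained factors $1+O(q^{-2})$ in place of $|W|$ for the general linear, unitary and odd-dimensional orthogonal groups, and they bounded $\Sigma(G)$ by computer for the exceptional groups of adjoint type (see also \cite{TrVi20}). Vinroot \cite{Vi20a,Vi20b} determined $\Sigma(G)$ for the symplectic and orthogonal groups of characteristic $2$, using the involution counts of \cite{FGS17,TaVi18}, and showed that $\Sigma(G)$ is a number of twisted involutions for the adjoint classical groups. We know of no earlier proof of the conjecture, and of no estimate for $\Sigma(G)$ as precise as those below which covers all isogeny types.

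We prove two results which are stronger than the conjecture. The first, Theorem \ref{Uniform}, says that if $\bG$ is simple, and is not a symplectic group of odd characteristic, then
\begin{equation}\label{Intro1}
|G|_{p'}\le\Sigma(G)<\Big(1+\frac{6}{q^2}\Big)|G|_{p'}.
\end{equation}
There is no restriction on $q$, the rank, or the isogeny type. The exponent $2$ is best possible, and the constant $6$ cannot be lowered to $5.4$. The second, Theorem \ref{Sharp}, applies to every connected reductive group. If $\bZ^\circ$ is the identity component of the center of $\bG$, and $r_1,\dots,r_s$ are the ranks of the simple factors of $\bG$, it states that
\begin{equation}\label{Intro2}
\Sigma(G)\le|\bZ^\circ(\FF_q)|\;q^{(d-r)/2}\prod_{j=1}^s\prod_{i=1}^{r_j}\big(q+q^{1-i}\big).
\end{equation}
For semisimple groups, equality holds exactly for products of symplectic groups of odd characteristic. The conjecture follows in Corollary \ref{Conj}, with no condition on the center.

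In Section \ref{Dual}, we write $\Sigma(G)/|G|_{p'}$ in terms of sums $S(z,a)$ indexed by two central elements of the simply connected cover of the dual group. This treats all isogeny types at once. We estimate these sums for the linear and unitary groups in Section \ref{Linear}, and for the other classical groups in Sections \ref{Orth} and \ref{Ineq}. There we use the generating function method of Fulman and Vinroot \cite{FuVi14,Vi20a,Vi20b}, together with Vinroot's sums of unipotent character degrees. The exceptional groups are handled in Section \ref{Exc}, and the main results are proved in Section \ref{Bound}.

\section{Character degree sums and the dual group}\label{Dual}

Throughout, $x=1/q$, and $F$ denotes the Frobenius map of an $\FF_q$-structure, so the Suzuki and Ree groups are not considered. We refer to \cite{DiMi91,GeMa20} for standard facts on reductive groups. If $\bC$ is connected reductive and $\rho$ is a unipotent character of $\bC^F$, we define the {\em weight} of $\rho$ to be
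$$\omega(\rho)=\rho(1)/|\bC^F|_{p'}.$$
Weights are multiplicative on direct products and are preserved by central isogenies. We write $\St$ for the Steinberg character.

\begin{lemma}\label{Weights}
Let $\bC$ have rank $r$ and Weyl group $W$, and let $\bT_w$ be an $F$-stable maximal torus of type $w\in W$. Then:
\begin{enumerate}
\item We have $\sum_\rho\omega(\rho)^2=|W|^{-1}\sum_w|\bT_w^F|^{-2}$. In particular, $\omega(\rho)\le\max_w|\bT_w^F|^{-1}\le(q-1)^{-r}$.
\item If $\rho\ne\St$, then $\omega(\rho)\le x^r\big((1-x)^{-r}-1-(r-1)x\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_w=\pm R_{\bT_w}^{\bC}(1)$, with the sign which makes $R_w(1)=|\bC^F|_{p'}/|\bT_w^F|$. By \cite[Chapter 12]{DiMi91},
$$\sum_\rho\rho(1)\rho=\frac1{|W|}\sum_wR_w(1)R_w\quad\text{and}\quad\St=\frac1{|W|}\sum_wR_w.$$
Evaluating the first identity at $1$ gives statement 1.

Put $f_\rho(w)=\langle\rho,R_w\rangle$ and $g(w)=|\bT_w^F|^{-1}$. For the usual inner product of functions on $W$, the first identity gives $\omega(\rho)=\langle f_\rho,g\rangle$, and the second gives $\langle f_\rho,1\rangle=0$ if $\rho\neq\St$. Also $\|f_\rho\|\le1$, this being the norm of the uniform projection of $\rho$. We have $g(w)=x^r\det(1-xw\phi)^{-1}$, where $w\phi$ is a map of finite order on an $r$-dimensional space. If $t(w)$ is its trace, then
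$$|q^rg(w)-1-x\,t(w)|\le(1-x)^{-r}-1-rx.$$
So it suffices to show $|\langle f_\rho,t\rangle|\le1$ for $\rho\ne\St$. Write $W=\prod W_j$ according to the $F$-orbits of irreducible components of the root system. Correspondingly, $f_\rho=\prod f_{\rho_j}$, and $t$ is a constant plus $\sum t_j$. Here $t_j=0$ if the $j$th orbit has more than one component, and otherwise $\|t_j\|=1$ by Schur's Lemma. Finally, $\langle f_\rho,t_j\rangle=0$ unless $\rho_i=\St$ for all $i\ne j$, and this happens for at most one $j$.
\end{proof}

We use the Jordan decomposition of characters in the following form, found in \cite[Proposition 5.1]{Lu88} and \cite[Section 2.6]{GeMa20}.

\begin{theorem}[Lusztig]\label{Jordan}
Let $\bG$ be connected reductive with dual $\bG^*$, and let $G=\bG^F$. Then $\Irr(G)$ is partitioned into series indexed by the semisimple classes $(s)$ of $\bG^{*F}$. Let $\bC$ be the identity component of $C_{\bG^*}(s)$, and let $A(s)=C_{\bG^*}(s)^F/\bC^F$. The series of $s$ maps onto the set of $A(s)$-orbits of unipotent characters of $\bC^F$. If $\rho$ has stabilizer $A_\rho$, then the fiber over its orbit consists of $|A_\rho|$ characters, each of degree $|G|_{p'}\,\omega(\rho)/|A_\rho|$.
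\end{theorem}

Thus $\Sigma(G)/|G|_{p'}$ is the sum of $\omega(\rho)$ over the $\bG^{*F}$-classes of pairs $(s,\rho)$.

Now let $\bH$ be a simply connected semisimple group of rank $r$ defined over $\FF_q$. Let $Z$ be its center, regarded as a finite group. For $z\in Z$, put
$$H_z=\{h\in\bH\mid F(h)=zh\}.$$
The centralizer $\bC(s)$ of a semisimple $s\in H_z$ is connected and $F$-stable. By the Lang-Steinberg theorem, the $\bH^F$-classes of such $s$ correspond bijectively to the semisimple classes of $\bH$ which are stable under $z^{-1}F$. Let $Y_z$ be the set of $\bH^F$-classes of pairs $(s,\rho)$, where $s\in H_z$ is semisimple and $\rho$ is a unipotent character of $\bC(s)^F$. Give such a pair the weight $\omega(\rho)$. An element $a\in Z$ gives a weight-preserving bijection $(s,\rho)\mapsto(as,\rho)$ from $Y_z$ to $Y_{za^{-1}F(a)}$. For $a\in Z^F$, and for an $F$-stable subgroup $K$ of $Z$, define
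$$S(z,a)=\sum_{y\in Y_z,\ ay=y}\omega(y),\qquad\tau(K,z)=\frac1{|K|}\sum_{k\in K}\sum_{a\in K^F}S(zk,a).$$
These depend only on the image of $z$ in $Z/\{a^{-1}F(a)\mid a\in Z\}$, a group of order $|Z^F|$.

\begin{lemma}\label{StSum}
There are $q^r$ elements of $Y_z$ of the form $(s,\St)$, and their weights have sum $1$. In particular, $S(z,1)\ge1$.
\end{lemma}
\begin{proof}
The fundamental characters identify the set of semisimple classes of $\bH$ with affine $r$-space. The map $z^{-1}F$ acts on it as a $q$-semilinear bijection, and so has $q^r$ fixed points. The set $H_z$ has $|\bH^F|$ elements. Each is uniquely the product of a semisimple $s\in H_z$ and one of the $|\bC(s)^F|_p^2$ unipotent elements of $\bC(s)^F$. Hence $\sum_{(s)}|\bC(s)^F|_p/|\bC(s)^F|_{p'}=1$.
\end{proof}

\begin{proposition}\label{Formula}
Let $\bG$ be semisimple, let $\bH\to\bG^*$ be the simply connected cover, and let $K$ be its kernel. Then $\Sigma(G)=\tau(K,1)\,|G|_{p'}$.
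\end{proposition}
\begin{proof}
The preimage of $\bG^{*F}$ is the group $M=\bigcup_{z\in K}H_z$. For semisimple $s\in M$, the Lang-Steinberg theorem in $\bC(s)$ gives $M=\bH^F\,(M\cap\bC(s))$. The second factor induces diagonal automorphisms of $\bC(s)^F$, and these fix all unipotent characters. So $M$ acts trivially on each $Y_z$ by conjugation. The $\bG^{*F}$-classes of pairs in Theorem \ref{Jordan} therefore correspond, with their weights, to the $K$-orbits on $\bigcup_{z\in K}Y_z$. Now apply the weighted orbit counting lemma, noting that only elements of $K^F$ can have fixed points.
\end{proof}

The numbers $\tau(K,z)$ with $z\notin K$ are needed when we pass from simple groups to their central products.

\begin{lemma}\label{Product}
Let $\bH=\bH'\times\bH''$ with $F$-stable factors, and write $Z=Z'\times Z''$ and $z=(z',z'')$. Let $K'$ be the projection of $K$ to $Z'$, and let $K''=K\cap Z''$. Then
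$$\tau(K,z)\le\tau(K',z')\max_{b\in Z''}\tau(K'',b).$$
\end{lemma}
\begin{proof}
We have $S(zk,a)=S(z'k',a')S(z''k'',a'')$ and $|K|=|K'||K''|$. Fix $k'\in K'$, and fix $a'$ in the projection of $K^F$, which lies in $K'^F$. Then $k''$ runs over a coset of $K''$, and $a''$ runs over a coset of $K''^F$. A stabilizer meets that coset in no more elements than it meets $K''^F$. So the sum does not decrease if $a''$ runs over $K''^F$ instead, and the claim follows.
\end{proof}

In the next four sections $\bH$ is simple, and we show that $\tau(K,z)<1+6x^2$, except when $q$ is odd, $\bH$ is $\Spin(2n+1)$ with $n\ge1$, and $K=Z$. The exception corresponds to $\bG=\Sp(2n)$. We often use the following observation. If $f(x)$ is a power series with nonnegative coefficients and no linear term, then
\begin{equation}\label{Mono}
f(x)-f(0)\le(x/x_0)^2\big(f(x_0)-f(0)\big)\quad\text{for }0\le x\le x_0.
\end{equation}

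\section{Degree sums for linear and unitary groups}\label{Linear}

Write $\GL^+=\GL$, and let $\GL^-(m,\FF_q)$ be the unitary group defined over $\FF_q$. The unipotent characters of $\GL^\eta(m,\FF_q)$ may be indexed by the partitions $\lambda$ of $m$ so that their weights are
\begin{equation}\label{Hook}
\omega_\lambda(\eta,x)=x^{m+n(\lambda)}\prod_h\big(1-(\eta x)^h\big)^{-1},
\end{equation}
where $h$ runs over the $m$ hook lengths and $n(\lambda)=\sum(i-1)\lambda_i$. Consider the list of monomials $ux^i$ for $i\ge1$ and $u^2x^{i+j}$ for $1\le i<j$. Let $\mathcal O$ and $\mathcal E$ be the sublists in which the exponent of $x$ is odd and even, respectively. The Schur function identities in \cite[I.5, Examples 4 and 6]{Mac95} give, as in \cite[Section 4]{Vi20a},
\begin{equation}\label{Lseries}
L_\eta(u,x)=\sum_\lambda\omega_\lambda(\eta,x)u^{|\lambda|}=\prod_{t\in\mathcal O}(1-t)^{-1}\prod_{t\in\mathcal E}(1-\eta t)^{-1}.
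\end{equation}
Since $u^2x^k$ occurs $\lfloor(k-1)/2\rfloor$ times, we have equalities of multisets
\begin{equation}\label{Shift}
q\mathcal E=\mathcal O,\qquad q\mathcal O=\mathcal E\cup\{u\}\cup\{u^2x^{2i}\mid i\ge1\}.
\end{equation}
We write $[u^n]f$ for the coefficient of $u^n$ in $f$, and we set
$$V(u)=\prod_{i\ge1}(1-u^2x^{2i})^{-1}=\sum_{k\ge0}\frac{x^{2k}u^{2k}}{(1-x^2)\cdots(1-x^{2k})},\qquad Q(u)=\frac{V(u)}{1-u}.$$

Let $\bH=\SL(n)$, with $\bH^F\subset\GL^\ep(n,\FF_q)$, so that $F(\xi)=\xi^{\ep q}$ on scalars. Multiplication by a scalar $b$ with $F(b)=z^{-1}b$ identifies $H_z$ with the set of elements of $\GL^\ep(n,\FF_q)$ of determinant $\delta=b^n$. So $Y_z$ is identified with the set of $F$-invariant functions $\lambda$ from $\bar\FF_q^\times$ to partitions such that $\sum_\xi|\lambda(\xi)|=n$ and $\prod_\xi\xi^{|\lambda(\xi)|}=\delta$. The weight of $\lambda$ is
$$(q-\ep)\prod_o\omega_{\lambda(o)}(\ep^{|o|},x^{|o|}),$$
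where $o$ runs over the $F$-orbits on $\bar\FF_q^\times$. For $n\ge1$, let $\sigma_n$ be the maximum over $\delta$ of the total weight of these functions, so that $S(z,1)\le\sigma_n$.

\begin{lemma}\label{TypeA}
We have $\sigma_n\le[u^n]Q$ if $q$ is even, and $\sigma_n\le[u^n](Q+V)$ if $q$ is odd. If $a\in Z^F$ has order $e>1$, then:
\begin{enumerate}
\item $S(z,a)\le(q-1)^{-(n-n/e)}\sigma_{n/e}$.
\item If $q=2$, so that $\ep=-1$ and $e=3$, then $S(z,a)\le3^{-n/3}\sigma_{n/3}$.
\item If $e=n$, then $S(z,a)=(q-\ep)/(q^f-\ep^f)^{n/f}$ for some divisor $f$ of $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a character $\chi$ of the group of $F$-fixed scalars, put $\chi(o)=\chi(\prod_{\xi\in o}\xi)$. The total weight for $\delta$ is
$$\sum_\chi\overline{\chi(\delta)}\,[u^n]\prod_oL_{\ep^{|o|}}\big(\chi(o)u^{|o|},x^{|o|}\big).$$
The $F^k$-fixed scalars form a group of order $q^k-\ep^k$, which the norm maps onto the $F$-fixed scalars. Taking logarithms, we see that $\prod_o(1-\chi(o)t^{|o|})^{-1}$ equals $(1-\ep t)/(1-qt)$ if $\chi=1$, and equals $1$ otherwise. By (\ref{Lseries}) and (\ref{Shift}), the displayed product is $Q$ if $\chi=1$, is $V$ if $\chi$ has order $2$, and is $1$ otherwise. This proves the first claim.

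A function $\lambda$ is fixed by $a$ exactly when $\lambda(\xi)=\lambda'(\xi^e)$, where $\lambda'$ is $F$-invariant of size $n/e$ and determinant $(-1)^{(e-1)n/e}\delta$. The preimage under $\xi\mapsto\xi^e$ of an orbit of size $k$ consists of $e/f$ orbits of size $kf$, for some $f$ dividing $e$. Statement 3 follows.

Suppose such an orbit carries a partition $\mu$ of $m$, and put $X=x^k$ and $\eta=\ep^k$. It contributes $\omega_\mu(\eta,X)$ to the weight of $\lambda'$, and $\omega_\mu(\eta^f,X^f)^{e/f}$ to the weight of $\lambda$. We have $1+y+\dots+y^{f-1}\ge1-X$ for real $y$ with $|y|\le X$. So (\ref{Hook}) gives
$$\frac{\omega_\mu(\eta^f,X^f)}{\omega_\mu(\eta,X)}\le\Big(\frac X{1-X}\Big)^{(f-1)m}\quad\text{and}\quad\omega_\mu(\eta^f,X^f)\le\Big(\frac X{1-X}\Big)^{fm}.$$
The ratio of the second contribution to the first is therefore at most $(q^k-1)^{-(e-1)m}\le(q-1)^{-(e-1)km}$, which proves statement 1.

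For statement 2, we show that this ratio is at most $3^{-km}$. If $f=3$, then $1+y+y^2\ge3/4$ bounds it by $(4X^2/3)^m\le3^{-km}$. If $f=1$, it equals $\omega_\mu(\eta,X)^2$. Each maximal torus of $\GL^\eta(m,\FF_{2^k})$ has order $\prod(2^j-(-1)^j)$ with $\sum j=km$. This is at least $3^{km/2}$, so Lemma \ref{Weights}(1) applies.
\end{proof}

\begin{proposition}\label{PropA}
Let $\bH=\SL(n)$, where either $n\ge3$, or $n=2$ and $K=1$. Then $\tau(K,z)<1+6x^2$, and $\tau(K,z)\le2$ if $q=2$.
\end{proposition}
\begin{proof}
We have $\tau(K,z)\le\sigma_n+\Delta$, where $\Delta$ is the sum of $\max_zS(z,a)$ over the nontrivial $a\in K^F$. If $q=2$, then $\sigma_1=1$, $\sigma_3\le4/3$, and $\sigma_n\le V(1)<1.46$ for all $n$. By Lemma \ref{TypeA}(2), $\tau(K,z)$ is at most $4/3+2/3$ if $n=3$, and at most $1.46(1+2/9)<2$ otherwise.

Let $q\ge3$. By Lemma \ref{TypeA} and (\ref{Mono}) with $x_0=1/3$, we have $\sigma_1=1$, $\sigma_2\le1+\frac94x^2$, and $\sigma_n\le V(1)+[u^4]V\le1+1.4x^2$ for $n\ge3$. In particular $\sigma_n\le5/4$ for all $n$. This settles $n=2$, and for $n\ge3$ it suffices to show $\Delta\le4x^2$.

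If $n=3$, then $\Delta=0$ for $q=3$, and $\Delta\le2/(q-1)^2<3.6x^2$ for $q\ge4$. If $n=4$, the element of order $2$ contributes at most $\frac54(q-1)^{-2}<2.82x^2$. Those of order $4$ contribute at most $2/(q-1)^3<x^2$ if $q\ge5$. If $q=3$, they occur only for $\ep=-1$, and contribute at most $2/16<1.13x^2$ by Lemma \ref{TypeA}(3). If $n\ge5$, the element of order $2$ contributes at most $\frac54(q-1)^{-3}<1.5x^2$. There are at most $q$ elements of larger order, and at most $2$ if $q=3$. Each contributes at most $\frac54(q-1)^{-4}$, for a total below $1.5x^2$.
\end{proof}

\section{Degree sums for symplectic and orthogonal groups}\label{Orth}

Define
$$\alpha(u)=\prod_{i\ge1}(1+ux^{2i-1}),\quad\beta(u)=\prod_{i\ge1}(1+ux^{2i}),\quad D(u)=\prod_{\substack{1\le i<j\\ i+j\text{ odd}}}(1-u^2x^{i+j})^{-1},$$
and put $P^+=D(u)/\alpha(-u)$ and $P^-=D(u)/\beta(-u)$. Thus $P^+=\prod_{t\in\mathcal O}(1-t)^{-1}$. Let $\alpha_0,\beta_0$ be the even parts, and $\alpha_1,\beta_1$ the odd parts, of $\alpha,\beta$ as series in $u$. For any of these series $f$, let $\tilde f$ be obtained by replacing $(u,x)$ with $(u^2,x^2)$. In this section $e=\gcd(2,q-1)$, and $\SO$ is the identity component of the orthogonal group.

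We need the following results. Statements 1 and 2 are from \cite{Vi20a}. Statement 3 is the main result of \cite{Vi20b} combined with the involution counts in Section 3 of that paper. For odd $q$, statements 2 and 3 come from \cite{Go85,FGS17,TaVi18}.

\begin{theorem}[Vinroot]\label{Known}
Let $n\ge1$.
\begin{enumerate}
\item The unipotent characters of $\Sp(2n,\FF_q)$, or of $\SO(2n+1,\FF_q)$, have total weight $[u^n]P^+\beta$.
\item If $G=\SO(2n+1,\FF_q)$, then $\Sigma(G)/|G|_{p'}=[u^n]Q\beta^e$.
\item If $G=\SO^\ep(2n,\FF_q)$, then $\Sigma(G)/|G|_{p'}$ is $[u^n](Q\alpha_0+\ep V\beta_0)$ for $q$ even, and is $[u^n]\big(Q(\alpha_0^2+\alpha_1^2)+\ep V(\beta_0^2+\beta_1^2)\big)$ for $q$ odd.
\end{enumerate}
\end{theorem}

We recall the description of semisimple classes (see \cite{Wa63} and \cite[Section 4]{Vi20b}), allowing a twist by a sign. Let $s$ be a semisimple element of $\Sp$ or $\SO$, for a form defined over $\FF_q$, with $F(s)=\pm s$. If $F(s)=s$, put $b=1$. Otherwise $q$ is odd, and we choose $b\ne0$ with $b^q=-b$. Then $bs$ is a rational similitude with multiplier $\nu=b^2$, and $\nu$ is a nonsquare in the second case.

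The eigenvalues of $bs$ other than $\pm b$ occur in pairs, as the distinct roots of polynomials $T^2-yT+\nu$. Consider a Galois orbit of such $y$, of size $k$ and multiplicity $m$. Put $\eta=1$ if the roots lie in $\FF_{q^k}$, and $\eta=-1$ otherwise. The orbit contributes a factor $\GL^\eta(m,\FF_{q^k})$ to the centralizer, and in the orthogonal case it occupies a subspace of type $\eta^m$. If $\nu=1$, each of the $e$ eigenvalues $\pm1$ contributes a symplectic or orthogonal group over $\FF_q$. If $\nu\ne1$, the eigenvalues $\pm b$ together contribute $\Sp(2m,\FF_{q^2})$ or $\gO^\delta(2m,\FF_{q^2})$, the latter on a subspace of dimension $4m$ and type $\delta$. By the Lang-Steinberg theorem, these multiplicities and types classify $s$ under the full finite isometry group. For an orthogonal space of even dimension, the product of the types must be the type $\ep$ of the space.

Taking products over all the Galois orbits above, we have
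$$\prod(1-t^k)^{-1}=\begin{cases}(1-t)^e/(1-qt)&\text{if }\nu=1,\\(1-t^2)/(1-qt)&\text{if }\nu\ne1,\end{cases}\qquad\prod(1-\eta t^k)^{-1}=1-t.$$
The first is the zeta function of the affine line with the points $y^2=4\nu$ removed. The second holds because the $q^j$ polynomials $T^2-yT+\nu$ with $y\in\FF_{q^j}$ have $q^j-1$ roots in $\FF_{q^j}$ altogether. Put $R^+=\prod L_\eta(u^k,x^k)$ and $R^-=\prod L_\eta(\eta u^k,x^k)$. Then (\ref{Lseries}) and (\ref{Shift}) give
\begin{equation}\label{Generic}
(R^+,R^-)=\Big(\frac Q{(P^+)^e},\frac V{(P^-)^e}\Big)\text{ if }\nu=1,\qquad(R^+,R^-)=\Big(\frac Q{\tilde P^+},\frac V{\tilde P^-}\Big)\text{ if }\nu\ne1.
\end{equation}

Let $w^\delta_{0,m}$ be the total weight of the unipotent characters of $\SO^\delta(2m,\FF_q)$, and let $w^\delta_{1,m}$ be the total weight of those invariant under $\gO^\delta(2m,\FF_q)$. Put
$$A_0^\pm=1+\frac12\sum_{m\ge1}(w^+_{0,m}\pm w^-_{0,m})u^m,\qquad A_1^\pm=\frac12\sum_{m\ge1}(w^+_{1,m}\pm w^-_{1,m})u^m.$$
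The component group $A(s)$ of the centralizer of $s$ in $\SO$ has order $2$ if $q$ is odd and both $1$ and $-1$ are eigenvalues, and is trivial otherwise. Its generator acts by a reflection on each of the two eigenspaces. Fix the sign in $F(s)=\pm s$, and let $s$ run over the classes under $\SO^F$. Let $U_0$ be the sum of $\omega(\rho)/|A(s)|$ over these $s$ and all unipotent characters $\rho$ of the connected centralizer. Let $U_1$ be the same sum, restricted to $|A(s)|=2$ and to $A(s)$-invariant $\rho$.

In even dimension, a class of the full orthogonal group splits into two classes under $\SO^F$, unless $\nu=1$ and $s$ has an eigenvalue $\pm1$. So for $\SO^\ep(2n,\FF_q)$ we obtain
\begin{equation}\label{Uj}
U_j=\begin{cases}[u^n]\big(R^+(A_j^+)^e+\ep R^-(A_j^-)^e\big)&\text{if }\nu=1,\\[2pt] [u^n]\big(R^+\tilde A_j^++\ep R^-\tilde A_j^-\big)&\text{if }\nu\ne1,\end{cases}
\end{equation}
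except that $U_1=0$ for $q$ even. The next lemma is in substance contained in \cite{Vi20b}, and we recover it by the argument used there.

\begin{lemma}\label{UnipD}
For $j=0,1$, we have $A_j^+=P^+\alpha_j$ and $A_j^-=P^-\beta_j$.
\end{lemma}
\begin{proof}
The group $G=\SO^\ep(2n,\FF_q)$ is self-dual, so Theorem \ref{Jordan} gives $\Sigma(G)/|G|_{p'}=U_0+U_1$, with $\nu=1$. For $q$ even, compare (\ref{Generic}) and (\ref{Uj}) with Theorem \ref{Known}(3), for both signs $\ep$. This proves the case $j=0$. The coefficients on both sides are rational functions of $q$ which do not depend on $p$, so that case holds for all $q$. The same comparison for $q$ odd now gives the squares of the identities for $j=1$. All four series have a positive coefficient of $u$, which fixes the signs.
\end{proof}

If $\bH$ is a spin group and $q$ is odd, let $c$ generate the kernel of $\bH\to\SO$.

\begin{proposition}\label{Sums}
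Let $q$ be odd.
\begin{enumerate}
\item If $\bH=\Sp(2n)$, then $S(1,1)=[u^n]Q\beta^2$ and $S(-1,1)=[u^n]Q\tilde\beta$.
\item If $\bH=\Spin(2n+1)$, then $\frac12(S(1,1)+S(c,1))=[u^n]Q\beta\alpha_0$.
\item If $\bH=\Spin(2n)$ has type $\ep$, then for $j=0,1$ and $z\in Z\setminus\{1,c\}$,
\begin{align*}
T_j&:=\tfrac12\big(S(1,c^j)+S(c,c^j)\big)=[u^n](Q\alpha_j^2+\ep V\beta_j^2),\\
T_j'&:=S(z,c^j)=[u^n](Q\tilde\alpha_j+\ep V\tilde\beta_j).
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
For statement 1, multiply $R^+$ by $(P^+\beta)^2$ or by $\tilde P^+\tilde\beta$, using Theorem \ref{Known}(1).

For a spin group, let $z$ and $cz$ be the central elements above the chosen sign, and consider a class of the algebraic group $\SO$ containing an element $s$ as above. If $A(s)=1$, it lifts to two classes of $\bH$. These are exchanged by $c$, and each meets exactly one of $H_z$ and $H_{cz}$. If $|A(s)|=2$, it lifts to one class, which meets both sets. The two resulting $\bH^F$-classes lie over the two $\SO^F$-classes, and $c$ acts on unipotent characters as the generator of $A(s)$ does. Hence
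$$\tfrac12\big(S(z,c^j)+S(cz,c^j)\big)=U_j.$$
In odd dimension, the type of the $(-1)$-eigenspace is arbitrary, so $U_0=[u^n]R^+P^+\beta A_0^+$. In even dimension we use (\ref{Uj}). There, a rational reflection induces an automorphism of $\bH$ which commutes with $F$ and exchanges the two elements of $Z\setminus\{1,c\}$. So these give the same value of $S(z,c^j)$. Now apply (\ref{Generic}) and Lemma \ref{UnipD}.
\end{proof}

\section{Inequalities for symplectic and orthogonal groups}\label{Ineq}

It remains to bound $S(z,a)$ when $a$ acts as $-1$ on the natural module. Define
$$E(u)=\sum_{n\ge0}E_nu^n=L_+(u,x)\prod_{i\ge1}(1-u^2x^i)^{-1}=\prod_{i\ge1}(1-ux^i)^{-1}(1-u^2x^i)^{-\lceil i/2\rceil}.$$

\begin{lemma}\label{Fixed}
Let $q$ be odd. If $\bH=\Sp(2n)$, then $S(z,-1)\le E_n$ for $z=\pm1$. If $\bH=\Spin(2n)$, then
$$\sum_{z\in Z}\ \sum_{a\in Z^F\setminus\{1,c\}}S(z,a)\le8E_n.$$
\end{lemma}
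\begin{proof}
Write $f\ll g$ for coefficientwise inequality, and put $v=u^2$. By the Cauchy identity,
$$M(v,x)=\sum_mM_mv^m:=\sum_\lambda\omega_\lambda(1,x)^2v^{|\lambda|}=\prod_{i,j\ge1}(1-vx^{i+j})^{-1}.$$
Since $(1-t^2)^{-1}\ll(1-t)^{-2}$, we have $L_+(v,x^2)\ll M(v,x)$. Also $\omega_\lambda(-1,x)\le\omega_\lambda(1,x)$, by (\ref{Hook}).

Fix the sign by which $z$ acts on the natural module. If $(s,\rho)\in Y_z$ is fixed by $a$, the multiset of eigenvalues of $s$ is stable under inversion and negation. It is thus given by a Galois-invariant multiplicity function of $\gamma=(\xi+\xi^{-1})^2\in\bar\FF_q$. We bound the weight of the fixed characters separately for each Galois orbit of $\gamma$.

Suppose $\gamma\ne0,4$ has orbit size $k$. The $k$th power of the Frobenius map permutes the four eigenvalues $\pm\xi^{\pm1}$ as an element of the Klein four-group. So the corresponding factor of the centralizer is $\GL^\eta(m,\FF_{q^k})^2$ or $\GL(m,\FF_{q^{2k}})$. In the first case, a fixed character has the same partition on both factors. In either case the generating function is $\ll M(v^k,x^k)$. The value $\gamma=0$ gives a factor $\GL^\eta(m,\FF_q)$, with generating function $\ll L_+(u,x)$.

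Suppose $\gamma=4$ and the sign is $+$. There are then two symplectic or orthogonal factors of rank $m$, and these are exchanged by an element of $\bH^F$ conjugating $s$ to $as$. The fixed characters have total weight at most $\sum\omega(\rho)^2$, taken over one factor. A torus of that factor whose underlying permutation has cycle lengths $k_i$ has order at least $\prod(q^{k_i}-1)$. So this sum is at most $M_m$, by Lemma \ref{Weights}(1) for the factor and for $\GL(m)$. If $\gamma=4$, the sign is $-$, and $\bH$ is symplectic, the generating function is $\tilde P^+\tilde\beta\ll L_+(v,x^2)\ll M(v,x)$.

The product of $M(v^k,x^k)$ over all Galois orbits of nonzero $\gamma$ is
$$\prod_{i,j\ge1}\frac{1-vx^{i+j}}{1-qvx^{i+j}}=\prod_{i\ge1}(1-vx^i)^{-1}.$$
This proves the statement for $\Sp(2n)$.

For $\Spin(2n)$, it suffices to show that for each of the two signs, each multiset contributes at most $4$ times its term in $E(u)$. If $\pm1$ are not eigenvalues, four classes of $\bH$ lie over the multiset, and $c$ fixes none of them. Each therefore occurs for at most one $z$ of the given sign, and for at most one $a$.

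If $\pm1$ are eigenvalues, one class of $\bH$ lies over the multiset. It occurs for two values of $z$ and at most two values of $a$, which is enough when the sign is $+$. When the sign is $-$, the factor at $\gamma=4$ is $\SO^\delta(2m,\FF_{q^2})$ with $m\ge1$. A character fixed by both values of $a$ is fixed by $c$. So for each $z$, the sum over $a$ of the weights on this factor is at most $w^\delta_{0,m}+w^\delta_{1,m}$, taken over $\FF_{q^2}$. Put $t_i=vx^{2i}$. By Lemma \ref{UnipD}, this number is at most the coefficient of $v^m$ in
$$\tilde D\,\Big(\prod_{i\text{ odd}}\frac{1+t_i}{1-t_i}+\prod_{i\text{ even}}\frac{1+t_i}{1-t_i}\Big)\ll\frac{2\tilde D}{1-t_1}\prod_{i\ge2}(1-t_i)^{-2}\ll2M(v,x).$$
In the last step, $(1-t_i)^{-1}$ occurs $2i-1$ times in $M$, and $\tilde D$ is dominated by the factors of $M$ with $i+j$ odd. This completes the proof.
\end{proof}

For a series $f$ with nonnegative coefficients, we have $[u^n]Qf\le V(1)f(1)$. For $n\ge4$, we also have $[u^n]Vf\le\theta(f)$, where $\theta(f)=\sum_{k\ge4}[u^k]Vf$. We record the values needed to apply these bounds.

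\begin{lemma}\label{Numbers}
At $x=1/3$ we have
\begin{gather*}
V(1)<1.141,\quad\alpha_0(1)<1.0141,\quad\alpha_1(1)<0.3751,\quad\beta(1)<1.1266,\\
\tilde\alpha_0(1)<1.0002,\quad\tilde\alpha_1(1)<0.1126,\quad\tilde\beta(1)<1.0126,
\end{gather*}
and both $\theta(\beta_0^2+\beta_1^2)$ and $\theta(\tilde\beta)$ are less than $0.019$. Moreover, $E_n<0.349$ for $n\ge3$, and $E_n<0.165$ for $n\ge5$.
\end{lemma}
\begin{proof}
By Euler's identities, the coefficients of $u^k$ in $\alpha$ and $\beta$ are $x^{k^2}$ and $x^{k^2+k}$, each divided by $(1-x^2)\cdots(1-x^{2k})$. These and the series for $V$ give the first seven values. The two values of $\theta$ are $1.16221\ldots-1.14375$ and $1.15508\ldots-1.1375$. The numbers $E_0,\dots,E_6$ are
$$1,\quad0.5,\quad0.75,\quad0.34615\ldots,\quad0.34885\ldots,\quad0.15458\ldots,\quad0.13439\ldots,$$
while $E(1)=3.3956\ldots$. Hence $\sum_{n\ge7}E_n<0.165$.
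\end{proof}

\begin{proposition}\label{PropBCD}
Let $\bH$ be $\Sp(2n)$ with $n\ge3$, or $\Spin(2n)$ of type $\ep=\pm1$ with $n\ge4$, or $\Spin(2n+1)$ with $n\ge2$. In the last case, assume $K=1$. Then $\tau(K,z)<1+6x^2$, and $\tau(K,z)<2$ if $q=2$.
\end{proposition}
\begin{proof}
If $q$ is even, then $Z=1$, and $\tau(K,z)$ is given by Theorem \ref{Known}(2) or (3). It is at most $V(1)\beta(1)$ or $V(1)\alpha_0(1)+\theta(\beta_0)$. At $x=1/2$ these are less than $1.97$ and $1.72$, so $\tau(K,z)<1+4x^2$ by (\ref{Mono}).

Let $q$ be odd. Each bound for $\tau(K,z)$ below is the value at $x=1/3$ of a power series $1+O(x^2)$ with nonnegative coefficients, which bounds $\tau(K,z)$ for all odd $q$. Here we use that $E_n=O(x^2)$ for $n\ge3$. By (\ref{Mono}), it suffices to obtain values less than $5/3$. We apply Proposition \ref{Sums} and Lemmas \ref{Fixed} and \ref{Numbers}.

If $\bH=\Sp(2n)$, then $S(1,1)<1.449$ and $S(-1,1)<1.156$. This covers $K=1$, and for $K=Z$ we get $\frac12(1.449+1.156)+0.349<1.652$. If $\bH=\Spin(2n+1)$, then $S(1,1)$ and $S(c,1)$ are both at least $1$, by Lemma \ref{StSum}. Hence each is at most $2V(1)\beta(1)\alpha_0(1)-1<1.608$.

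Now let $\bH=\Spin(2n)$. Then
\begin{align*}
T_0&<1.193,&T_1&<0.18,&T_0+T_1&<1.353,\\
T_0'&<1.161,&T_1'&<0.148,&T_0'+T_1'&<1.289.
\end{align*}
As before, $S(z,1)\le2T_0-1<1.386$ for $z\in\{1,c\}$. These bounds cover $K=1$ and $K=\{1,c\}$.

If $K=Z$, the terms with $a\in\{1,c\}$ contribute $\frac12(T_0+T_1+T_0'+T_1')<1.321$. For $n\ge5$, the other terms contribute at most $2E_n<0.33$. For $n=4$, other terms occur only if $\ep=1$. Then triality commutes with $F$, and shows that they contribute $T_1+T_1'<0.33$. In all cases the total is less than $1.651$.

Finally, let $K=\{1,b\}$ with $b\notin\{1,c\}$. Then $n$ is even and $\ep=1$. If $n=4$, triality reduces us to $K=\{1,c\}$. If $n\ge6$, the graph automorphism gives $\sum_zS(z,b)=\sum_zS(z,bc)\le4E_n$. Each coset of $K$ has exactly one element in $\{1,c\}$, so $\tau(K,z)<\frac12(1.386+1.161)+0.33<1.61$.
\end{proof}

\section{Degree sums for exceptional groups}\label{Exc}

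For semisimple $\bH$ of dimension $d$ and rank $r$, put $\pi=\pi(\bH)=|\bH^F|_{p'}/q^{(d+r)/2}$. We count ${}^3D_4$ as an exceptional type. For all exceptional types, the order formulas give
\begin{equation}\label{PiLow}
\pi\ge1-x^2-\sum_{i\ge5}x^i\ge1-x^2-x^4.
\end{equation}
We use the following published data.

\begin{proposition}\label{Data}
Let $\bG$ be simple of exceptional type.
\begin{enumerate}
\item If $\bG$ is adjoint, then $\Sigma(G)<q^{(d+r)/2}(1+2x^2)$.
\item For either isogeny type, the number of conjugacy classes of $G$ is at most $q^6+q^5+2q^4+4q^3+18q^2+26q+62$ in types $E_6$ and ${}^2E_6$, and at most $q^7+q^6+2q^5+7q^4+17q^3+35q^2+71q+103$ in type $E_7$.
\item If $\bG$ is adjoint, the number of semisimple classes of $G$ is $q^6$ or $q^6+2q^2$ in types $E_6$ and ${}^2E_6$, and is $q^7$ or $q^7+q^4$ in type $E_7$.
\end{enumerate}
\end{proposition}

Statement 2 is from \cite[Table 1]{FuGu12}, which rests on computations of L\"ubeck, and statement 3 is from \cite[Table 2]{BrLu13}. Statement 1 follows from \cite[Proposition 4.1]{SpZa14}, except in type $F_4$. In that type, by \cite[Theorem 4.1]{TrVi20} and its proof, $\Sigma(G)$ is the number of solutions of $g^2=1$ plus the degrees of four cuspidal unipotent characters. The former is at most $q^{28}+q^{26}+2(q^{24}+q^{22}+\dots+1)$, and each of the latter is less than $q^{20}$, so the total is less than $q^{28}+2q^{26}$.

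\begin{proposition}\label{PropExc}
If $\bH$ has exceptional type, then $\tau(K,z)<1+6x^2$.
\end{proposition}
\begin{proof}
If $Z^F=1$, then $\tau(K,z)=S(1,1)$. By Propositions \ref{Formula} and \ref{Data}(1) and (\ref{PiLow}), this is less than $(1+2x^2)/(1-x^2-x^4)<1+6x^2$. So we may assume that the type is $E_6$, ${}^2E_6$ or $E_7$, that $Z=Z^F$ has prime order, and that $K$ is $1$ or $Z$. Write the bound in Proposition \ref{Data}(2) as $(1+\delta)q^r$. Then $\delta\le x+9x^2$ for $q\ge3$.

We claim that $\tau(K,z)|\bH^F|_{p'}$ is the degree sum of a set $\mathcal X$ of at most $(1+\delta)q^r$ characters, whose squared degrees have sum at most $|\bH^F|$. Moreover, $\mathcal X$ has a subset $\Gamma$ of $\mu q^r$ characters with degree sum $|\bH^F|_{p'}$, where $1\le\mu\le1+x^3$.

If $K=Z$, take $\mathcal X=\Irr(G)$ with $\bG$ simply connected. Let $\Gamma$ contain one character over $\St$ from each series in Theorem \ref{Jordan}. Counting the elements of $\bG^{*F}$ as in Lemma \ref{StSum} gives $\sum_{(s)}\omega(\St)/|A(s)|=1$, and Proposition \ref{Data}(3) gives $\mu$.

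If $K=1$, embed $\bH$ as the derived group of a connected reductive group $\hat\bH$ with connected center. Choose $b$ in that center with $F(b)=z^{-1}b$. The map $(s,\rho)\mapsto(bs,\rho)$ and Theorem \ref{Jordan} identify $Y_z$ with a set $\mathcal X$ of irreducible characters of $\hat\bG^F$, where $\hat\bG$ is dual to $\hat\bH$. Their degrees are $|\bH^F|_{p'}\omega(\rho)$. All the elements $bs$ have the same image in the torus $\hat\bH/\bH$, which is dual to the center of $\hat\bG$. So all members of $\mathcal X$ lie over the same linear character of $Z(\hat\bG)^F$. They thus give projective characters of the finite adjoint group with a fixed factor set. Their number is at most its class number, and their squared degrees have sum at most its order. Lemma \ref{StSum} provides $\Gamma$, with $\mu=1$. This proves the claim.

The squared degrees in $\Gamma$ have sum at least $|\bH^F|_{p'}^2/(\mu q^r)$, while $|\bH^F|=|\bH^F|_{p'}^2/(\pi q^r)$. The Cauchy-Schwarz inequality on $\mathcal X\setminus\Gamma$ gives
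$$\big(\tau(K,z)-1\big)^2\le\delta\,(\pi^{-1}-\mu^{-1}).$$
If $3\le q\le13$, then $\delta\le22x^2$ and $\pi^{-1}-\mu^{-1}<1.61x^2$, so the right side is less than $36x^4$. If $q=2$, the type is ${}^2E_6$. Then $\delta<9/2$, $\pi>3/4$ and $\mu\le9/8$, so the right side is less than $2<36x^4$.

Now let $q\ge16$. Since $r\le7$, Lemma \ref{Weights}(2) gives $\omega(\rho)<3.2x^{r+1}$ for $\rho\ne\St$. At most $\delta q^r$ characters lie over such $\rho$, so they contribute at most $3.2x\delta\le5x^2$ to $\tau(K,z)$. Characters over $\St$ which are not in $\Gamma$ occur only for $K=Z$. Each of the $q^r$ $F$-stable semisimple classes of $\bG^*$ splits into $|A(s)|$ rational classes. So by Lemma \ref{Weights}(1), these characters contribute at most
$$(q-1)^{-r}\sum_{(s)}\big(1-|A(s)|^{-1}\big)=(\mu-1)(1-x)^{-r}<1.6x^3.$$
Thus $\tau(K,z)<1+5.1x^2$ in this case.
\end{proof}

\section{Sharp bounds and Vinroot's conjecture}\label{Bound}

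We can now prove the main results. Here the groups $\Sp(2r)$ include $\SL(2)$ and $\Spin(5)$.

\begin{theorem}\label{Uniform}
Let $\bG$ be a simple algebraic group of any isogeny type defined over $\FF_q$, and let $G=\bG(\FF_q)$. Unless $q$ is odd and $\bG=\Sp(2r)$, we have
$$|G|_{p'}\le\Sigma(G)<\Big(1+\frac6{q^2}\Big)|G|_{p'}.$$
For every $\bG$ of classical type, including $\Sp(2r)$, we also have $\Sigma(G)\le2|G|_{p'}$.
\end{theorem}
\begin{proof}
By Proposition \ref{Formula}, the lower bound follows from Lemma \ref{StSum}, and the upper bounds follow from Propositions \ref{PropA}, \ref{PropBCD} and \ref{PropExc}. For $\Sp(2r)$ with $q$ odd, the last statement follows from (\ref{SpSum}), since $\prod_i(1-3^{-i})^{-1}<1.79$.
\end{proof}

By (\ref{SpSum}), the exception is necessary. The ratio $\Sigma(G)/|G|_{p'}$ equals $(q^2+1)/(q^2-1)$ for $\mathrm{PGL}(2,\FF_q)$ with $q$ odd, so the exponent $2$ cannot be raised. For $\Spin^+(8,\FF_3)$, it equals $\frac12(T_0+T_0')+\frac32(T_1+T_1')=1.6018\ldots$, by triality and Proposition \ref{Sums}. So the constant $6$ cannot be replaced by $5.4$.

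\begin{theorem}\label{Sharp}
Let $\bG$ be a connected reductive group defined over $\FF_q$, with dimension $d$ and rank $r$, and let $G=\bG(\FF_q)$. Let $\bZ^\circ$ be the identity component of its center, and let $r_1,\dots,r_s$ be the ranks of its simple factors over $\bar\FF_q$. Then
$$\Sigma(G)\le|\bZ^\circ(\FF_q)|\;q^{(d-r)/2}\prod_{j=1}^s\prod_{i=1}^{r_j}\big(q+q^{1-i}\big).$$
If $\bG$ is semisimple and nontrivial, then equality holds if and only if $q$ is odd and $\bG$ is the direct product of the groups $\Sp(2r_j)$, each defined over $\FF_q$.
\end{theorem}
\begin{proof}
If $N$ is a subgroup of a finite group $G$, then $\Sigma(G)\le[G:N]\Sigma(N)$, since every irreducible character of $G$ occurs in one induced from an irreducible character of $N$. The $\FF_q$-points of the derived group of $\bG$ have index $|\bZ^\circ(\FF_q)|$ in $G$. So we may assume that $\bG$ is semisimple.

Take $\bH$ and $K$ as in Proposition \ref{Formula}. Write $\bH=\prod\bH_k$, where $F$ permutes the simple factors of each $\bH_k$ transitively. By repeated use of Lemma \ref{Product}, there are $F$-stable central subgroups $K_k$ of $\bH_k$, with $\prod|K_k|=|K|$, such that
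$$q^{-(d+r)/2}\,\Sigma(G)\le\prod_k\pi(\bH_k)\max_z\tau(K_k,z).$$
It therefore suffices to prove the following claim. If $\bH$ has $m$ simple factors of rank $l$, permuted transitively by $F$, then for all $K$ and $z$,
\begin{equation}\label{Claim}
\pi\,\tau(K,z)\le\prod_{i=1}^l(1+x^i)^m,
\end{equation}
with equality exactly when $m=1$, $q$ is odd, $\bH=\Spin(2l+1)$ and $K=Z$. Indeed, equality in the theorem then forces $|K|=|Z|$, so that $\bG$ is the stated product, and the converse is (\ref{SpSum}). In the case just named, (\ref{Claim}) is an equality by (\ref{SpSum}), and we exclude it from now on.

Suppose $m=1$. The order formulas give $\pi\le1-x^2$ for split groups, and $\pi\le(1-x^2)(1+x^3)<1$ for all groups. Since $x=1/2$ or $x\le1/3$,
$$(1+x)(1+x^2)-(1-x^2)(1+6x^2)=x(1+x)(1-2x)(1-3x)\ge0.$$
So Propositions \ref{PropA}, \ref{PropBCD} and \ref{PropExc} give strict inequality in (\ref{Claim}), except in types $A_1$ and ${}^2A_2$. For these we use Lemma \ref{TypeA}. In type $A_1$, it gives $\pi\tau(K,z)\le1+x^2<1+x$. In type ${}^2A_2$, it gives $\tau(K,z)\le q^2/(q^2-1)+2/(q^2-q+1)$, and so
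$$q^5\pi\tau(K,z)\le q^5+2q^3+3q^2-2q-2<q^5+q^4+q^3+q^2=q^5(1+x)(1+x^2).$$

Suppose $m\ge2$, and put $X=x^m\le x^2$. The numbers $\sum_{a\in Z^F}S(z,a)$ are at least $1$, depend only on the image of $z$ in a group of order $|Z^F|$, and have average $\tau(Z,1)$. Hence
$$\tau(K,z)\le1+|Z^F|\big(\tau(Z,1)-1\big).$$
By Proposition \ref{Formula}, $\tau(Z,1)=\Sigma(G_1)/|G_1|_{p'}$, where $G_1$ is the group of $\FF_{q^m}$-points of a simply connected simple group of rank $l$. Also $\pi<1$ and $|Z^F|\le q^m+1$.

If $G_1$ is symplectic and $q$ is odd, then $|Z^F|=2$, and $\tau(Z,1)\le(1-X)/(1-2X)$ by (\ref{SpSum}). So $\tau(K,z)\le(1-2x^2)^{-1}<(1+x)^2$. Otherwise, Theorem \ref{Uniform} gives $\tau(K,z)<1+6x^2+6x^4$. This is less than $(1+x)^2$ if $q\ge3$, and less than $(1+x)^2(1+x^2)^2$ if $q=2$. The only case left is $q=2$ and $l=1$, where $Z=1$ and $\pi\tau(K,z)\le1$ by Lemma \ref{TypeA} over $\FF_{q^m}$. Thus (\ref{Claim}) is strict whenever $m\ge2$.
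\end{proof}

We conclude with \cite[Conjecture 7.1]{Vi10}, which holds with no assumption on the center.

\begin{corollary}\label{Conj}
For any prime power $q$, and any connected reductive group $\bG$ over $\FF_q$ of dimension $d$ and rank $r$, the group $G=\bG(\FF_q)$ satisfies
$$q^{(d-r)/2}(q-1)^r\le\Sigma(G)\le q^{(d-r)/2}(q+1)^r.$$
\end{corollary}
\begin{proof}
The upper bound follows from Theorem \ref{Sharp}, since $|\bZ^\circ(\FF_q)|\le(q+1)^{\dim\bZ^\circ}$ and $\dim\bZ^\circ+\sum r_j=r$. The lower bound is proved as in \cite[Proposition 7.1]{Vi10}. Namely, a Gelfand-Graev character is multiplicity-free whether or not the center is connected \cite[Chapter 14]{DiMi91}. Its degree is $|G|_{p'}=\prod_{i=1}^r|q^{d_i}-\zeta_i|$, where the $\zeta_i$ are roots of unity and $\sum(d_i-1)=(d-r)/2$. Each factor is at least $q^{d_i-1}(q-1)$.
\end{proof}

\end{document}
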